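\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cM}{\mathcal{M}}
\providecommand{\set}[1]{\{#1\}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Green's function beyond Dini mean oscillation]
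{Green's function for elliptic equations in non-divergence form beyond Dini mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided estimates for the Green's function of a non-divergence form elliptic operator with measurable coefficients, in terms of a truncated singular integral of the coefficients. When the $L^2$ mean oscillation at the pole satisfies the square Dini condition, they yield a necessary and sufficient condition for the bound $G(x,y)\le c\abs{x-y}^{2-n}$. We also bound the first and second derivatives for a class of possibly discontinuous coefficients that strictly contains those of Dini mean oscillation. The exponent two in the square Dini condition is optimal.
\end{abstract}
\maketitle

\section{Introduction and main results}
Let $\Omega\subset\bR^n$, $n\ge3$, be a bounded domain, and put $R=\diam\Omega$ and $d_x=\dist(x,\partial\Omega)$. Given $0<\lambda\le\Lambda$, let $\cM$ be the set of real symmetric $n\times n$ matrices with eigenvalues in $[\lambda,\Lambda]$. We study the operator
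\[
Lu=\sum_{i,j=1}^n a^{ij}(x)D_{ij}u=\bA:D^2u,
\]
where $\bA=(a^{ij}):\bR^n\to\cM$ is measurable.

Our subject is the validity of the bound
\begin{equation}\label{bound}
G(x,y)\le c\abs{x-y}^{2-n}
\end{equation}
for the Green's function of $L$. Bauman \cite{Bauman84} showed that it can fail for continuous $\bA$. Hwang and Kim \cite{HK20} asked how little regularity suffices, and proved \eqref{bound} in $C^{1,1}$ domains when $\bA$ is of \emph{Dini mean oscillation}, that is,
\begin{equation}\label{dmo}
\int_0^1\sup_y\omega(y,t)\,\frac{dt}t<\infty,\qquad
\omega(y,t):=\fint_{B(y,t)}\abs{\bA-\bar\bA_{y,t}},\qquad
\bar\bA_{y,t}:=\fint_{B(y,t)}\bA .
\end{equation}
They obtained the matching bound for $D_xG$, and for $D_x^2G$ when $\partial\Omega$ is $C^{2,\mathrm{Dini}}$, that is, locally the graph of a function with Dini continuous second derivatives.

We shall show that the size of $G$ is governed by a signed quantity, and that the mean oscillation enters the error only through its square and only at the pole. Set
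\[
\sigma(y,t):=\Big(\fint_{B(y,t)}\abs{\bA-\bar\bA_{y,t}}^2\Big)^{1/2},\qquad
S(y;s,r):=\int_s^r\sigma(y,t)^2\,\frac{dt}t,\qquad S(y):=S(y;0,R).
\]
For $\bM\in\cM$, let
\[
\Gamma_{\bM}(z)=\frac{(\bM^{-1}z\cdot z)^{(2-n)/2}}{(n-2)\abs{\bS^{n-1}}\sqrt{\det\bM}}
\]
be the fundamental solution of $-\bM:D^2$. The signed quantity is
\begin{equation}\label{defI}
I(y;s,r):=\int_{s<\abs z<r}\bA(y+z):\big(D^2\Gamma_{\bM}\big)(z)\Big|_{\bM=\bar\bA_{y,\abs z}}\,dz,
\end{equation}
and we write $I(y,r):=\limsup_{s\to0}I(y;s,r)\in[-\infty,\infty]$.

To estimate second derivatives, we also measure the oscillation in a weak norm:
\[
\alpha(y,t):=\sup\Big\{\Big|\fint_{B(y,t)}\bA\phi\,\Big| : \operatorname{Lip}\phi\le\frac1t,\ \ \phi=0\text{ off }B(y,t),\ \ \int\phi=0\Big\}.
\]
This quantity is modeled on those of Tolsa \cite{Tolsa} and Wilson \cite{Wilson}. We put
\[
K(y;s,r):=\int_s^r\big(\alpha(y,t)+\sigma(y,t)^2\big)\frac{dt}t,\qquad K(y):=K(y;0,R).
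\]
Since $\alpha\le\omega$ and $\bA$ is bounded, we have
\begin{equation}\label{compare}
S(y)\le K(y)\le C(n,\Lambda)\int_0^R\omega(y,t)\,\frac{dt}t .
\end{equation}

Next we specify the meaning of $G$. For smooth $\bA$, it is the classical Green's function, with $-LG(\cdot,y)=\delta_y$, obtained by exhausting $\Omega$ with smooth domains and extended by zero. For measurable $\bA$, we proceed by approximation as in \cite{Krylov92}. We call $G$ \emph{a Green's function} of $L$ if there are smooth $\bA_k:\bR^n\to\cM$ with $\bA_k\to\bA$ a.e.\ whose Green's functions satisfy
\[
G_k(x,\cdot)\rightharpoonup G(x,\cdot)\ \text{ weakly in }L^{n/(n-1)}(\Omega),\quad\forall\,x\in\Omega .
\]
By the Aleksandrov--Bakelman--Pucci (ABP) and Krylov--Safonov estimates, every such sequence $\bA_k$ has a subsequence that produces a Green's function. Uniqueness fails in general \cite{Nadirashvili}. We always use the representative
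\begin{equation}\label{repr}
G(x,y)=\limsup_{\epsilon\to0}G_\epsilon(x,y),\qquad G_\epsilon(x,y):=\fint_{B(y,\epsilon)}G(x,z)\,dz .
\end{equation}
In the setting of \cite{HK20}, this is the Green's function constructed there, up to the sign convention; see Lemma~\ref{lem-unique}.

Before stating the results, we describe the earlier work. The theorem of \cite{HK20} has been extended to two dimensions \cite{DK21} and to regular domains and lower order terms \cite{DKK}. It has been supplemented by asymptotics at the pole \cite{KL21,DKL22} and by estimates involving the distance to the boundary \cite{CDKK,DKS}. These papers assume \eqref{dmo}, as does the recent work \cite{DKL26} on adjoint solutions and Gaussian bounds. Condition \eqref{dmo} makes $\bA$ uniformly continuous. For measurable coefficients, the work of Bauman \cite{Bauman84b} and Escauriaza \cite{Esc2000} bounds $G$ in terms of a nonnegative adjoint solution, whose size is left undetermined.

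The results closest to ours are due to Maz'ya and McOwen \cite{MM07,MM10}. They assume that $\sup_{B(y,t)}\abs{\bA-\bA(y)}$ has a square Dini majorant, and they find the asymptotics at $y$ of adjoint solutions and of singular solutions. The integral \eqref{defI}, with the fixed matrix $\bA(y)$ in the kernel and up to sign, is theirs, and so is the discovery that a square Dini condition controls the error. Their hypothesis neither implies \eqref{dmo} nor follows from it; see \cite{DK17}. Each of the two implies $S(y)<\infty$. The condition $S(y)<\infty$ allows $\bA$ to oscillate by a fixed amount in every neighborhood of $y$, so that $W^{2,p}$ estimates are not available, and it does not force $\bar\bA_{y,t}$ to converge.

Our main theorem has no hypothesis other than ellipticity.

\begin{theorem}\label{thm1}
Let $\Omega\subset\bR^n$, $n\ge3$, be a bounded domain, let $\bA:\bR^n\to\cM$ be measurable, and let $G$ be any Green's function of $L$ in $\Omega$. Let $x,y\in\Omega$, $r=\abs{x-y}$, and $0<\epsilon\le r/2$. Then
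\begin{align}
G_\epsilon(x,y)&\le r^{2-n}\exp\big\{I(y;\epsilon,r)+C+C\,S(y;\epsilon,R)\big\},\label{upper}\\
G_\epsilon(x,y)&\ge r^{2-n}\exp\big\{I(y;\epsilon,r)-C-C\,S(y;\epsilon,r)\big\}\quad\text{if }r\le d_y/2,\label{lower}
\end{align}
where $C=C(n,\lambda,\Lambda)$.
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm1}, the following statements hold with $C=C(n,\lambda,\Lambda)$. The lower bounds are asserted for $r\le d_y/2$.

\textup{(a)} If $S(y)<\infty$, then
\[
e^{-C(1+S(y))}\,e^{I(y,r)}\,r^{2-n}\le G(x,y)\le e^{C(1+S(y))}\,e^{I(y,r)}\,r^{2-n}.
\]
In this case, \eqref{bound} holds for some $c$ and all $x\in\Omega\setminus\set y$ if and only if
\[
\sup_{0<t\le R}I(y,t)<\infty .
\]

\textup{(b)} If $K(y)<\infty$, then the upper limit in \eqref{repr} is a limit, and
\[
e^{-C(1+K(y))}\,r^{2-n}\le G(x,y)\le e^{C(1+K(y))}\,r^{2-n}.
\]
By \eqref{compare}, this applies as soon as $\int_0^1\omega(y,t)\,dt/t<\infty$ at the single point $y$.
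\end{corollary}

In the next theorem, $\abs{D_xG(x,y)}$ means $\limsup_{x'\to x}\abs{G(x',y)-G(x,y)}/\abs{x'-x}$.

\begin{theorem}\label{thm2}
Assume in addition that $\Omega$ satisfies a uniform exterior ball condition, and let $r=\abs{x-y}>0$.

\textup{(a)} If $S(x)+S(y)<\infty$ and $I(y,r)<\infty$, then, with $C=C(n,\lambda,\Lambda,\Omega)$,
\[
\abs{D_xG(x,y)}\le Ce^{C(S(x)+S(y))}\,e^{I(y,r)}\,r^{1-n}.
\]

\textup{(b)} Suppose that $K_0:=\sup_{z\in\bR^n}K(z)<\infty$. Then the Green's function is unique, and for $f\in C_c^\infty(\Omega)$ the function $u=\int_\Omega G(\cdot,z)f(z)\,dz$ is the unique solution in $W^{2,n}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ of
\begin{equation}\label{dirichlet}
-Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
For every $y\in\Omega$, we have $G(\cdot,y)\in C^{1,1}_{\rm loc}(\Omega\setminus\set y)$ and
\begin{equation}\label{est01}
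G(x,y)\le C\abs{x-y}^{2-n},\qquad \abs{D_xG(x,y)}\le C\abs{x-y}^{1-n}.
\end{equation}
If $\partial\Omega$ is $C^{2,\mathrm{Dini}}$, then also
\begin{equation}\label{est2}
\abs{D_x^2G(x,y)}\le C\abs{x-y}^{-n}\quad\text{for a.e. }x\in\Omega .
\end{equation}
Here $C=C(n,\lambda,\Lambda,\Omega,K_0)$.
\end{theorem}

Our last theorem shows that $\sigma^2$ cannot be replaced by $\sigma^p$ with $p>2$ in Theorem~\ref{thm1}, Corollary~\ref{cor}, or Theorem~\ref{thm2}(b).

\begin{theorem}\label{thm3}
Let $\Omega=B(0,1)$. There is a uniformly elliptic $\bA$, with modulus of continuity $O(\abs{\log t}^{-1/2})$ as $t\to0$, such that
\[
\sup_{y\in\bR^n}\int_0^2\alpha(y,t)\,\frac{dt}t<\infty,\qquad \sup_{0<s<r\le2}\abs{I(0;s,r)}<\infty,
\]
and yet $\lim_{\epsilon\to0}G_\epsilon(x,0)=+\infty$ for all $x\in\Omega\setminus\set0$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm2}(b) contains the three estimates in the main theorem of \cite{HK20}. There \eqref{dmo} is imposed on the sets $\Omega\cap B(y,t)$, but local reflections and a partition of unity extend $\bA|_\Omega$ to an $\cM$-valued function satisfying \eqref{dmo} in $\bR^n$. Then $K_0<\infty$ by \eqref{compare}. The Appendix gives coefficients with $K_0<\infty$ that are not in VMO, and others for which $\int_0^1\omega(y,t)\,dt/t=\infty$ at every point. We do not claim that $K_0<\infty$ is necessary for \eqref{est2}.
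\end{remark}

The main new ingredient is Lemma~\ref{lem-key}. It says that the large values of an adjoint solution contribute only at the order $\sigma^2$, with no loss in the exponent, for arbitrary measurable coefficients.

\section{Proof of Theorem~\ref{thm1}}
Unless stated otherwise, constants, including those in $O(\cdot)$, depend only on $n$, $\lambda$, $\Lambda$. Matrices carry the Frobenius norm. We take $y=0$, write $B_t=B(0,t)$, and drop $y$ from $\bar\bA_{y,t}$, $\sigma$, $\alpha$, and from the truncated integrals $I$, $S$, $K$. We set $q=n/(n-1)$. The functions $\sigma$ and $\alpha$ are bounded, and $\sigma(t)\le C\sigma(t')$ and $\alpha(t)\le C\alpha(t')$ for $t\le t'\le2t$. Hence, for $0<\kappa\le\frac12$,
\begin{equation}\label{sums}
\sum_{k\ge0,\ \kappa^kr\ge s}\sigma(\kappa^kr)^2\le C+CS(s,r),\qquad
\sum_{k\ge0,\ \kappa^kr\ge s}\alpha(\kappa^kr)\le C+CK(s,r).
\end{equation}

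\subsection{A quadratic estimate for adjoint solutions}
We write $L^*W=D_{ij}(a^{ij}W)$ and $W(E)=\int_EW$. We quote the following result of Fabes and Stroock \cite[Lemma~2.0 and Theorem~2.1]{FS84}.

\begin{lemma}\label{lem-FS}
There is $C_0=C_0(n,\lambda,\Lambda)$ such that, if $\bA$ is smooth and $W>0$ solves $L^*W=0$ in $B_{10r}$, then
\begin{equation}\label{RH}
W(B(z,t))\le C_0W(B(z,t/2)),\qquad \Big(\fint_QW^q\Big)^{1/q}\le C_0\fint_QW
\end{equation}
for all balls $B(z,t)$ and all cubes $Q$ contained in $B_r$.
\end{lemma}

For measurable $\bA$, we call $W$ \emph{admissible} in $B_r$ if $0\le W\in L^q(B_r)$, $W\not\equiv0$, \eqref{RH} holds for balls and cubes in $B_r$, and $\int WL\varphi=0$ for all $\varphi\in C_c^\infty(B_r)$. By density, the last identity holds for all compactly supported $\varphi\in W^{2,n}(B_r)$. For $t\le r$, put
\[
m(t)=\fint_{B_t}W,\qquad E(t)=\frac1{m(t)}\fint_{B_t}\abs{W-m(t)}\le2 .
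\]
For $t/2\le t'\le t$, we have
\begin{equation}\label{nearby}
C^{-1}\le\frac{m(t')}{m(t)}\le C,\qquad \Abs{\frac{m(t')}{m(t)}-1}+E(t')\le CE(t),\qquad \abs{\bar\bA_{t'}-\bar\bA_t}\le C\sigma(t).
\end{equation}
For a matrix-valued function $\bF$, define $T\bF$ by
\[
\widehat{T\bF}(\xi)=-\frac{\widehat\bF(\xi)\xi\cdot\xi}{\bar\bA_1\xi\cdot\xi}.
\]
The operator $T$ is bounded on $L^p(\bR^n)$ for $1<p<\infty$, and $\bar\bA_1:D^2T\bF=-\dv^2\bF$. Thus, if $\bF=(\bA-\bar\bA_1)W\chi_V$ with $V\subset B_1$ open, then $h=W-T\bF$ is a smooth solution of $\bar\bA_1:D^2h=0$ in $V$.

\begin{lemma}\label{lem-key}
There is $N_0=N_0(n,\lambda,\Lambda)$ such that, if $W$ is admissible in $B_1$ and $m(1)=1$, then
\[
\int_{B_{1/2}\cap\set{W>N_0}}W^q\le C\sigma(1)^2 .
\]
\end{lemma}

\begin{proof}
Fix $p=(1+q)/2$. Decompose $B_1$ into Whitney cubes $Q$ of side length $\ell_Q$. The dilates $Q^*=\frac98Q$ lie in $B_1$ and have bounded overlap, and $1-\abs x$ is comparable to $\ell_Q$ on $Q^*$.

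Fix $Q$, and let $\bF=(\bA-\bar\bA_1)W\chi_{Q^*}$ and $h=W-T\bF$. By the interior estimate for $h$ and \eqref{RH},
\[
\sup_Q\abs h\le C\Big(\fint_{Q^*}\abs h^q\Big)^{1/q}\le C\Big(\fint_{Q^*}W^q\Big)^{1/q}\le C\fint_{Q^*}W\le C\ell_Q^{-n}.
\]
We may therefore fix $t_0=t_0(n,\lambda,\Lambda)$ so that $t=t_Q:=t_0\ell_Q^{-n}$ satisfies $\sup_Q\abs h\le t/4$ and $\fint_QW\le t$.

As in the proof of Gehring's lemma, let $Q_j$ be the Calder\'on--Zygmund cubes of $W$ in $Q$ at height $t$. Then $t<\fint_{Q_j}W\le2^nt$, which implies $t\abs{Q_j}\le2W(Q_j\cap\set{W>t/2})$. By \eqref{RH},
\[
\int_{Q\cap\set{W>t}}(W/t)^q\le C\sum_j\abs{Q_j}\le C\int_{Q\cap\set{W>t/2}}W/t .
\]
For $N\ge1$, split $\bF=\bF_1+\bF_2$ with $\bF_1=\bF\chi_{\set{W\le Nt}}$. On $Q\cap\set{W>t/2}$ we have $\abs h\le W/2$, so that $\max(\abs{T\bF_1},\abs{T\bF_2})\ge W/4>t/8$. On this set, therefore,
\[
W/t\le C\abs{T\bF_1/t}^2+C\abs{T\bF_2/t}^p .
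\]
The $L^2$ and $L^p$ bounds for $T$ now give
\begin{equation}\label{local}
\int_{Q\cap\set{W>t}}(W/t)^q\le CN^2\int_{Q^*}\abs{\bA-\bar\bA_1}^2+CN^{p-q}\int_{Q^*\cap\set{W>Nt}}(W/t)^q .
\end{equation}

Let $\tau=\sum_Qt_Q\chi_Q$ and $Y=\int_{B_1\cap\set{W>\tau}}(W/\tau)^q$. Since $\tau$ is bounded below, $Y$ is finite. On $Q^*$ we have $C^{-1}t_Q\le\tau\le Ct_Q$. Summing \eqref{local} over $Q$, we get for all large $N$
\[
Y\le CN^2\sigma(1)^2+CN^{p-q}Y .
\]
As $p<q$, we can fix $N$ so that the last term is absorbed. The lemma follows because $\tau$ is bounded on $B_{1/2}$.
\end{proof}

\begin{lemma}\label{lem-decay}
There is an integer $j=j(n,\lambda,\Lambda)\ge2$ such that, if $W$ is admissible in $B_t$, then
\begin{gather}
\fint_{B_{t/4}}\abs{\bA-\bar\bA_t}\,\abs{W-m(t)}\le Cm(t)\big(E(t)+\sigma(t)\big)^2,\label{bilinear}\\
E(2^{-j}t)\le\tfrac12E(t)+C\sigma(t).\label{decay}
\end{gather}
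\end{lemma}

\begin{proof}
We may assume that $t=1$ and $m(1)=1$. Write $\sigma=\sigma(1)$ and $E=E(1)$. Let $\bF=(\bA-\bar\bA_1)W\chi_{B_{1/2}}=\bF_1+\bF_2$, where $\bF_1=\bF\chi_{\set{W\le N_0}}$. By Lemma~\ref{lem-key},
\[
\norm{T\bF_1}_{L^2}\le C\sigma,\qquad \norm{T\bF_2}_{L^q}\le C\sigma^{2/q}.
\]
Also $\norm{\bA-\bar\bA_1}_{L^n(B_1)}\le C\sigma^{2/n}$. Since $\frac1n+\frac1q=1$ and $q<2$, H\"older's inequality gives
\begin{equation}\label{TF}
\int_{B_{1/2}}\abs{\bA-\bar\bA_1}\,\abs{T\bF}\le C\sigma^2,\qquad \int_{B_{1/2}}\abs{T\bF}\le C\sigma .
\end{equation}
For $h=W-T\bF$, it follows that
\[
\sup_{B_{1/4}}\big(\abs{h-1}+\abs{Dh}\big)\le C\norm{h-1}_{L^1(B_{1/2})}\le C(E+\sigma).
\]
This and \eqref{TF} prove \eqref{bilinear}. They also show that, for $\kappa\le\frac14$,
\begin{equation}\label{kappa}
\fint_{B_\kappa}\abs{W-h(0)}\le C'\kappa E+C\kappa^{-n}\sigma .
\end{equation}
The value $h(0)$ is the mean of $h$ over an ellipsoid that lies in $B_{1/2}$ and contains a ball $B_c$, where $c=c(\lambda,\Lambda)$. By \eqref{RH} and \eqref{TF}, we get $h(0)\ge c_0-C\sigma$ with $c_0>0$. Fix $\kappa=2^{-j}$ with $C'\kappa\le c_0/8$. By \eqref{kappa}, there is $\sigma_0>0$ such that $m(\kappa)\ge c_0/2$ if $\sigma\le\sigma_0$. In that case
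\[
E(\kappa)\le\frac4{c_0}\fint_{B_\kappa}\abs{W-h(0)}\le\tfrac12E+C\sigma .
\]
If $\sigma>\sigma_0$, then \eqref{decay} holds because $E(\kappa)\le2$.
\end{proof}

\subsection{Growth of adjoint solutions}
For $\bM\in\cM$, let
\[
H(\bM)=\fint_{\bS^{n-1}}\log(\bM\xi\cdot\xi)\,d\xi,\qquad\text{with gradient}\quad H'(\bM)=\fint_{\bS^{n-1}}\frac{\xi\otimes\xi}{\bM\xi\cdot\xi}\,d\xi .
\]
The distribution $D^2\Gamma_\bM$ has Fourier transform $-\xi\otimes\xi/(\bM\xi\cdot\xi)$. Hence
\begin{equation}\label{fourier}
\langle D^2\Gamma_\bM,\psi\rangle=-\psi(0)H'(\bM)\quad\text{for all radial }\psi\in C_c^\infty(\bR^n).
\end{equation}
In particular, $D^2\Gamma_\bM$ has mean zero on every sphere centered at the origin, and so
\begin{equation}\label{Ibound}
\abs{I(t',t)}\le C\sigma(t),\qquad t/2\le t'\le t .
\end{equation}

Fix a smooth function $\zeta$ with $\zeta=0$ in $B_{1/2}$ and $\zeta=1$ outside $B_{3/4}$. Let $\zeta_t=\zeta(\cdot/t)$ and
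\[
\Psi_{\bM,t}=\chi_{B_t}D^2(\zeta_t\Gamma_\bM),\qquad \phi_{\bM,t}=-\bM:\Psi_{\bM,t}.
\]
Both kernels are bounded by $Ct^{-n}$ and are Lipschitz in $\bM$ with constant $Ct^{-n}$. Taking $\psi=1$ on $B_t$ in \eqref{fourier}, we find
\begin{equation}\label{mass}
\int\Psi_{\bM,t}=-H'(\bM),\qquad \int\phi_{\bM,t}=1 .
\end{equation}
We shall compute in two ways the quantity
\[
J(t)=\int\bA:D^2\varphi_t,\qquad\text{where }\ \varphi_t=(\zeta_{t/2}-\zeta_t)\Gamma_{\bar\bA_t}\in C_c^\infty(B_t).
\]
In the next two proofs, $\bM=\bar\bA_t$ and $\bM'=\bar\bA_{t/2}$, so that
\begin{equation}\label{split}
D^2\varphi_t=\chi_{B_t\setminus B_{t/2}}D^2\Gamma_\bM+\Psi_{\bM,t/2}-\Psi_{\bM,t}.
\end{equation}

\begin{lemma}\label{lem-J}
There is a function $b$ with $\abs b\le C$ such that
\begin{equation}\label{J1}
J(t)=I(t/2,t)+b(t/2)-b(t)+O(\sigma(t)^2).
\end{equation}
Moreover, for $0<s<r$,
\begin{equation}\label{IK}
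\abs{I(s,r)}\le C+CK(s,r).
\end{equation}
\end{lemma}

\begin{proof}
By the cancellation on spheres, we may replace $\bA(z)$ with $\bA(z)-\bM$ in both integrals on the left below. Then \eqref{nearby} gives
\[
\int_{B_t\setminus B_{t/2}}\bA:D^2\Gamma_\bM-I(t/2,t)=O(\sigma(t)^2).
\]
Put $a(t)=\int(\bA-\bar\bA_t):\Psi_{\bar\bA_t,t}$. By \eqref{mass} and \eqref{nearby},
\[
\int\bA:\Psi_{\bM,t}=a(t)-\bM:H'(\bM),\qquad
\int\bA:\Psi_{\bM,t/2}=a(t/2)-\bM':H'(\bM)+O(\sigma(t)^2).
\]
By Taylor's formula, $(\bM'-\bM):H'(\bM)=H(\bM')-H(\bM)+O(\sigma(t)^2)$. Thus \eqref{J1} follows from \eqref{split}, with $b(t)=a(t)-H(\bar\bA_t)$.

The entries of $D^2\varphi_t$ have integral zero and Lipschitz constant at most $Ct^{-n-1}$, so $\abs{J(t)}\le C\alpha(t)$. Summing \eqref{J1} over $t=2^{-k}r\ge2s$ and using \eqref{sums} and \eqref{Ibound}, we obtain \eqref{IK}.
\end{proof}

\begin{lemma}\label{lem-growth}
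If $W$ is admissible in $B_r$ and $0<s<r$, then
\begin{equation}\label{growth}
\Abs{\log\frac{m(s)}{m(r)}-I(s,r)}\le C+CS(s,r).
\end{equation}
If $K(0,r)<\infty$, then $m(s)$ has a finite limit as $s\to0$.
\end{lemma}

\begin{proof}
Let $t\le r/4$, $\delta=\delta(t)=E(4t)+\sigma(4t)$, and $w=W/m(t)-1$. By \eqref{nearby},
\[
\abs{\bA-\bM}\le\abs{\bA-\bar\bA_{4t}}+C\delta,\qquad \abs w\le C\abs{W/m(4t)-1}+C\delta .
\]
Hence \eqref{bilinear} in $B_{4t}$ gives $\fint_{B_t}\abs{\bA-\bM}\,\abs w\le C\delta^2$. We test the equation for $W$ with $\varphi_t$ and use \eqref{split} to get
\[
0=\int(1+w)\,\bA:D^2\varphi_t=J(t)+\int w\,(\phi_{\bM,t}-\phi_{\bM,t/2})+O(\delta^2).
\]
Put $\nu(t)=\int(W/m(t)-1)\phi_{\bar\bA_t,t}$, so that $\abs{\nu(t)}\le CE(t)$. Let $\vartheta=m(t/2)/m(t)$. By \eqref{nearby}, $\vartheta\ge C^{-1}$ and $\abs{\vartheta-1}\le C\delta$. Using \eqref{mass}, we have
\[
\int w\,\phi_{\bM,t/2}=\vartheta-1+\vartheta\int\Big(\frac W{m(t/2)}-1\Big)\phi_{\bM,t/2}=\log\vartheta+\nu(t/2)+O(\delta^2),
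\]
since replacing $\bM$ with $\bM'$ in the middle integral costs $O(\sigma(t)E(t/2))$. Therefore
\begin{equation}\label{J2}
J(t)=\log m(t/2)-\log m(t)+\nu(t/2)-\nu(t)+O(\delta(t)^2).
\end{equation}

Let $t_k=2^{-k}r$. By \eqref{decay}, $E(t_{k+j})^2\le\frac12E(t_k)^2+C\sigma(t_k)^2$. We sum this and use $E\le2$ and \eqref{sums} to get
\[
\sum_{k\ge0,\ t_k\ge s}\big(E(t_k)^2+\sigma(t_k)^2\big)\le C+CS(s,r).
\]
Now equate \eqref{J1} and \eqref{J2}, and sum over $t=t_k\in[2s,r/4]$. The terms with $b$ and $\nu$ telescope and are bounded. The omitted scales, of which there are at most three, contribute $O(1)$ by \eqref{nearby} and \eqref{Ibound}. This proves \eqref{growth}.

If $K(0,r)<\infty$, then $\sum_{k\ge2}(\abs{J(t_k)}+\delta(t_k)^2)<\infty$. In particular, $E(t_k)\to0$ and $\nu(t_k)\to0$. By \eqref{J2}, $\log m(t_k)$ converges, and then $m(s)$ converges by \eqref{nearby}.
\end{proof}

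\subsection{Green's function in terms of an adjoint solution}
Here $\bA$ is smooth. We fix a solution $W>0$ of $L^*W=0$ in $\bR^n$. One is obtained from the classical Harnack inequality, as a limit of normalized adjoint Green's functions of large balls with poles tending to infinity. By Lemma~\ref{lem-FS}, $W$ is admissible in every ball. The next lemma is essentially contained in \cite{Bauman84b,Esc2000}. We give a direct proof of the form that we need.

\begin{lemma}\label{lem-green}
Let $x,y\in\Omega$, $r=\abs{x-y}$, and $0<\epsilon\le r/2$. Then
\begin{align}
G_\epsilon(x,y)&\le C\Big(\fint_{B(y,\epsilon)}W\Big)\int_r^{2R}\frac{t\,dt}{W(B(y,t))},\label{GWup}\\
G_\epsilon(x,y)&\ge C^{-1}\Big(\fint_{B(y,\epsilon)}W\Big)\frac{r^2}{W(B(y,r))}\quad\text{if }r\le d_y/2.\label{GWlow}
\end{align}
Moreover,
\begin{equation}\label{L1W}
\int_\Omega G(x,y)W(x)\,dx\le CR^2W(y).
\end{equation}
\end{lemma}

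\begin{proof}
Take $y=0$ and $f=\chi_{B_\epsilon}/\abs{B_\epsilon}$. For $\rho\ge r$, let $v_\rho$ solve $-Lv_\rho=f$ in $B_\rho$ with zero boundary values, and extend it by zero. Let $l=\min_{\partial B_\rho}v_{2\rho}>0$ and
\[
w(z)=v_{2\rho}(z)-\frac l2\Big(1-\frac{\abs z^2}{8\rho^2}\Big).
\]
Then $w>0$ in $B_\rho$ by the minimum principle, $w<0$ on $\partial B_{2\rho}$, and $Lw\ge-f+cl\rho^{-2}$ in $B_{2\rho}$. Let $F$ be smooth and convex, with $F=0$ on $(-\infty,0]$ and $F'\le1$. Since $F(w)$ has compact support in $B_{2\rho}$,
\[
0=\int_{B_{2\rho}}WL(F(w))\ge\int_{B_{2\rho}}WF'(w)\,(cl\rho^{-2}-f).
\]
Letting $F'\uparrow\chi_{(0,\infty)}$, we get $l\le C\rho^2m(\epsilon)/W(B_\rho)$. By the maximum principle and the Krylov--Safonov Harnack inequality in $B_{2\rho}\setminus\overline B_{\rho/2}$,
\[
v_{2\rho}-v_\rho\le\max_{\partial B_\rho}v_{2\rho}\le Cl\le C\rho^2m(\epsilon)/W(B_\rho)\quad\text{in }\bR^n .
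\]
We sum over $\rho=2^kr\le R$, $k\ge0$. Since $v_r(x)=0$, and $G_\epsilon(\cdot,0)\le v_\rho$ for $\rho>R$, we obtain \eqref{GWup} by \eqref{RH}. To get \eqref{L1W}, let $\epsilon\to0$ in \eqref{GWup}, integrate against $W(x)\,dx$, and use Fubini's theorem.

Now let $r\le d_y/2$ and $v=G_\epsilon(\cdot,0)$. By the Harnack inequality, $v\le Cv(x)$ in the annulus $V=B_{7r/4}\setminus\overline B_{2r/3}$. Take a standard cutoff function $\psi\in C_c^\infty(V)$ equal to one on $B_{3r/2}\setminus B_r$. From
\[
0=\int WL(\psi^2v^2)=\int W\big(2\psi^2\bA Dv\cdot Dv+8\psi v\,\bA D\psi\cdot Dv+v^2L(\psi^2)\big)
\]
we get $\int W\psi^2\abs{Dv}^2\le Cr^{-2}v(x)^2W(B_r)$. Let $\eta\in C_c^\infty(B_{3r/2})$ be a standard cutoff function equal to one on $B_r$. The identity $\int WL(\eta v)=0$ and the Cauchy--Schwarz inequality give
\[
m(\epsilon)=\int W\,(2\bA D\eta\cdot Dv+vL\eta)\le Cr^{-2}v(x)W(B_r),
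\]
which is \eqref{GWlow}.
\end{proof}

\subsection{Proof of \eqref{upper}, \eqref{lower}, and Corollary~\ref{cor}}
For fixed $\epsilon>0$, every term in \eqref{upper} and \eqref{lower} passes to the limit along the sequence $\bA_k$ that defines $G$. We may therefore assume that $\bA$ is smooth. Then \eqref{lower} follows from \eqref{GWlow} and \eqref{growth}. For $r\le t\le R$, we have by \eqref{Ibound} and Young's inequality
\[
\abs{I(r,t)}\le C+C\int_r^t\sigma(s)\,\frac{ds}s\le C+\frac12\log\frac tr+CS(r,t).
\]
Hence \eqref{growth} gives
\[
\frac{m(\epsilon)}{m(t)}\le\Big(\frac tr\Big)^{1/2}\exp\big\{I(\epsilon,r)+C+CS(\epsilon,R)\big\}.
\]
By \eqref{nearby}, this remains true for $R\le t\le2R$. We insert it into \eqref{GWup}. Since $n\ge3$, we have $\int_r^\infty t^{1-n}(t/r)^{1/2}\,dt\le Cr^{2-n}$, and \eqref{upper} follows. This proves Theorem~\ref{thm1}.

We return to measurable $\bA$. The estimates in Corollary~\ref{cor}(a) follow by taking upper limits as $\epsilon\to0$. They imply the stated equivalence, because $I(y,t)=I(y,d_y/2)+I(y;d_y/2,t)$ for $d_y/2\le t\le R$ and the last term is bounded in $t$. The estimates in (b) follow from (a) and \eqref{IK}. Finally, let $\rho=\frac1{10}\min(r,d_y)$. The adjoint equation and \eqref{RH} are preserved under the weak convergence $G_k(x,\cdot)\rightharpoonup G(x,\cdot)$. So $G(x,\cdot)$ either vanishes a.e.\ or is admissible in $B(y,\rho)$, and $\lim_{\epsilon\to0}G_\epsilon(x,y)$ exists by Lemma~\ref{lem-growth}. \qed

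\section{Proof of Theorem~\ref{thm2}}
In the first two subsections, $\bA$ is smooth, and no constant depends on its smoothness. We use the approximation scheme of Caffarelli \cite{Caffarelli89}; see \cite{Kovats} for a Dini version. In those works the perturbation is measured in $L^n$, whereas Lemma~\ref{lem-response} lets us measure it by $\alpha+\sigma^2$. The use of an excess with exponent below one is borrowed from Dong and Kim \cite{DK17}.

We treat two cases together. In the \emph{interior case}, $U=\bR^n$ and $\gamma=0$. In the \emph{boundary case}, $U=\set{x^n>\gamma(x')}$, where $\gamma\in C^2$, $\gamma(0)=0$, $D\gamma(0)=0$, and $\abs{D^2\gamma}\le1$ for $\abs{x'}\le1$. We write $U_t=U\cap B_t$.

\subsection{Estimates for first derivatives}
\begin{lemma}\label{lem-approx}
There is $C_1=C_1(n,\lambda,\Lambda)$ such that, for each $\kappa\in(0,\frac12)$, there is $\delta=\delta(n,\lambda,\Lambda,\kappa)>0$ with the following property. Let $\bM\in\cM$ and
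\[
\fint_{B_1}\abs{\bA-\bM}^2+\sup_{\abs{x'}\le1}\abs{D^2\gamma}\le\delta .
\]
Suppose that $w\in W^{2,n}(U_1)$ satisfies $Lw=0$ and $\abs w\le1$ in $U_1$, and $w=0$ on $\partial U\cap B_1$. Then there is a polynomial $p$ of degree at most two, with coefficients bounded by $C_1$, such that $\bM:D^2p=0$ and $\abs{w-p}\le C_1\kappa^3$ in $U_\kappa$. In the boundary case, $p=x^n\ell(x)$ with $\ell$ affine.
\end{lemma}

\begin{proof}
Suppose that $\bA_k$, $\bM_k$, $\gamma_k$, $w_k$ are counterexamples with $\delta=1/k$, and extend $w_k$ by zero to $B_1$. By the interior and boundary H\"older estimates \cite[Chapter~9]{GT}, we may assume that $\bM_k\to\bM$ and $w_k\to h$ locally uniformly in $B_1$. In the boundary case, $h=0$ for $x^n\le0$.

Let $B'$ be a ball compactly contained in $B_1$, or in $B_1\cap\set{x^n>0}$ in the boundary case. Let $\tilde h$ solve $\bM:D^2\tilde h=0$ in $B'$ with $\tilde h=h$ on $\partial B'$. On any ball $B''\Subset B'$, we have $\bA_k:D^2(w_k-\tilde h)\to0$ in $L^n$, so the ABP estimate gives $\sup_{B''}\abs{h-\tilde h}\le\sup_{\partial B''}\abs{h-\tilde h}$. Letting $B''\uparrow B'$, we get $h=\tilde h$.

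By the estimates for constant coefficients, the second order Taylor polynomial $p$ of $h$ at $0$ (one-sided in the boundary case) has the required properties for $h$ and $\bM$, with a constant $C(n,\lambda,\Lambda)$. Choose $c_k\to0$ so that $p_k=p+c_k(x^n)^2$ satisfies $\bM_k:D^2p_k=0$. With $C_1=C+1$, this gives a contradiction for large $k$.
\end{proof}

\begin{lemma}\label{lem-lip}
If $Lu=0$ and $\abs u\le1$ in $B_1$, then $\abs{u(z)-u(0)}\le Ce^{CS(\abs z,1)}\abs z$ for $0<\abs z<1$.
\end{lemma}

\begin{proof}
Fix $\kappa$ so small that, in Lemma~\ref{lem-approx}, the affine part of $p$ differs from $w$ by at most $\kappa/2$ in $B_\kappa$. Starting with $\ell_1=0$, we choose affine functions $\ell_k$ so that $E_k=\kappa^{-k}\sup_{B_{\kappa^k}}\abs{u-\ell_k}$ satisfies
\[
E_{k+1}\le\big(\tfrac12+C\sigma(\kappa^k)^2\big)E_k,\qquad \abs{D\ell_{k+1}-D\ell_k}\le CE_k .
\]
If $\sigma(\kappa^k)^2\le\delta$, we do this by applying Lemma~\ref{lem-approx} to a rescaling of $u-\ell_k$. Otherwise we take $\ell_{k+1}=\ell_k$. Let $\kappa^{k+1}\le\abs z<\kappa^k$, where we may assume $k\ge1$. By \eqref{sums}, $E_i\le C2^{-i}e^{CS(\abs z,1)}$ for $i\le k$. The lemma follows from $\abs{u(z)-u(0)}\le\abs{D\ell_k}\abs z+2\kappa^kE_k$.
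\end{proof}

\subsection{Estimates for second derivatives}
Fix $0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$, and put $\tilde\bA_t=\int\bA(tz)\eta(z)\,dz\in\cM$. From the definitions,
\begin{equation}\label{tildeA}
\fint_{B_t}\abs{\bA-\tilde\bA_t}^2\le C\sigma(t)^2,\qquad \abs{\tilde\bA_{\kappa t}-\tilde\bA_t}\le C_\kappa\alpha(t)\quad(0<\kappa<1).
\end{equation}

\begin{lemma}\label{lem-response}
There is $\mu=\mu(n,\lambda,\Lambda)\in(0,1)$ with the following property. Let $V\subset B_{1/2}$ be a $C^{1,1}$ domain and $\mathbf Q$ a constant matrix. If $v\in W^{2,n}(V)$ solves $-Lv=(\bA-\tilde\bA_1):\mathbf Q$ in $V$ and $v=0$ on $\partial V$, then
\[
\norm v_{L^\mu(V)}\le C\abs{\mathbf Q}\big(\alpha(1)+\sigma(1)^2\big),
\]
where $C$ also depends on the $C^{1,1}$ character of $V$.
\end{lemma}

\begin{proof}
Assume $\abs{\mathbf Q}=1$, and write $f=(\bA-\tilde\bA_1):\mathbf Q$, $L_0=\tilde\bA_1:D^2$, and $\sigma=\sigma(1)$. Let $v_0$ and $\psi$ solve $-L_0v_0=f$ and $-L_0\psi=\operatorname{sgn}v_0$ in $V$, with zero boundary values. By the $W^{2,p}$ estimates for $L_0$ and \eqref{tildeA},
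\[
\norm{D^2v_0}_{L^2(V)}\le C\sigma,\qquad \norm{D^2v_0}_{L^n(V)}\le C\sigma^{2/n},\qquad \norm{D\psi}_{L^\infty(V)}\le C .
\]
The extension of $\psi$ by zero is Lipschitz, and so
\begin{equation}\label{v0}
\int_V\abs{v_0}=\int f\psi=\mathbf Q:\int\bA\,\Big(\psi-\eta\int\psi\Big)\le C\alpha(1).
\end{equation}
Let $W$ be as in Lemma~\ref{lem-green}, normalized by $m(1)=1$. We have $-L(v-v_0)=(\bA-\tilde\bA_1):D^2v_0$. By \eqref{L1W} for the domain $V$ and Lemma~\ref{lem-key},
\begin{align*}
\int_VW\abs{v-v_0}&\le C\int_VW\abs{\bA-\tilde\bA_1}\,\abs{D^2v_0}\\
&\le CN_0\,\sigma\norm{D^2v_0}_{L^2(V)}+C\sigma^{2/q}\norm{D^2v_0}_{L^n(V)}\le C\sigma^2 .
\end{align*}
A weight that satisfies the reverse H\"older inequality \eqref{RH} on all cubes belongs to a Muckenhoupt class $A_p$, with $p>1$ and the $A_p$ constant depending only on $n$ and $C_0$ \cite{CF74}. Hence $\int_{B_1}W^{-1/(p-1)}\le C$. With $\mu=1/p$, H\"older's inequality gives $\norm{v-v_0}_{L^\mu(V)}\le C\int_VW\abs{v-v_0}$. Together with \eqref{v0}, this proves the lemma.
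\end{proof}

Let $\theta$ be a nondecreasing function on $[0,1]$ such that
\[
t\le\theta(t)\le3,\qquad \abs{D^2\gamma(x')-D^2\gamma(0)}\le\theta(\abs{x'}),\qquad \Theta:=\int_0^1\theta(t)\,\frac{dt}t<\infty .
\]
In the interior case, we take $\theta(t)=t$ and let $\mathcal P$ be the space of polynomials of degree at most two. In the boundary case, $\mathcal P$ consists of the functions $P=(x^n-\gamma(x'))\ell(x)$ with $\ell$ affine. We denote by $[P]$ the sum of the absolute values of the coefficients of $P$ in the first case, and of $\ell$ in the second. In both cases, $P=0$ on $\partial U$ and
\begin{equation}\label{Posc}
\abs{D^2P(0)}\le C[P],\qquad \abs{D^2P(x)-D^2P(0)}\le C\theta(\abs x)[P]\quad\text{in }B_1 .
\end{equation}
We write $\norm u_t=(t^{-n}\int_{U_t}\abs u^\mu)^{1/\mu}$.

\begin{lemma}\label{lem-C2}
Let $u\in W^{2,n}(U_1)\cap C^2(U_1)$ satisfy $Lu=f$ and $\abs u\le1$ in $U_1$, and $u=0$ on $\partial U\cap B_1$. Assume that $\abs{f(0)}\le1$ and $\abs{f(x)-f(0)}\le\abs x$. Then for each $t\in(0,1]$ there is $P\in\mathcal P$ with
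\begin{equation}\label{C2}
[P]+t^{-2}\norm{u-P}_t\le Ce^{C(K(0,1)+\Theta)} .
\end{equation}
In the interior case, we consequently have
\begin{equation}\label{hess}
\abs{D^2u(0)}\le Ce^{CK(0,1)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa<1/16$ be chosen below. Constants that depend on $\kappa$ are denoted by $C_\kappa$. Put $r_k=\kappa^k$, $\bM_k=\tilde\bA_{r_k}$, and
\[
\beta_k=\alpha(r_k)+\sigma(r_k)^2+\theta(r_k),\qquad\text{so that }\ r_k\le\beta_k\le C .
\]
We construct $P_k\in\mathcal P$ satisfying
\begin{equation}\label{constraint}
\bM_k:D^2P_k(0)=f(0),
\end{equation}
and we set $E_k=r_k^{-2}\norm{u-P_k}_{r_k}$ and $Y_k=1+[P_k]$. The function $P_*=(x^n-\gamma(x'))x^n\in\mathcal P$ satisfies $\bM:D^2P_*(0)\ge2\lambda$ for all $\bM\in\cM$. We take $P_0$ to be a multiple of $P_*$, so that $E_0+Y_0\le C$.

Suppose that $P_k$ is given, and write $r=r_k$. Choose a domain $V$ with $U_{r/4}\subset V\subset U_{r/2}$ such that the $C^{1,1}$ character of $r^{-1}V$ depends only on $n$. In the boundary case, one can take a fixed smooth domain between the upper half balls of radii $5/16$ and $3/8$, dilate it by $r$, and apply the map $x\mapsto(x',x^n+\gamma(x'))$. By \eqref{Posc} and \eqref{constraint},
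\[
L(u-P_k)=-(\bA-\bM_k):D^2P_k(0)+O(\theta(r)Y_k)\quad\text{in }V .
\]
Let $v$ solve $Lv=L(u-P_k)$ in $V$ with $v=0$ on $\partial V$. We apply Lemma~\ref{lem-response}, rescaled, to the first term and the ABP estimate to the second, and get
\begin{equation}\label{vk}
\norm v_{r/4}\le Cr^2\beta_kY_k .
\end{equation}
The function $w=u-P_k-v$ solves $Lw=0$ in $U_{r/4}$ and vanishes on $\partial U\cap B_{r/4}$. By the local maximum principle \cite[Theorems~9.20 and 9.26]{GT}, which holds for every positive exponent,
\begin{equation}\label{X}
X:=r^{-2}\sup_{U_{r/8}}\abs w\le Cr^{-2}\norm w_{r/4}\le C(E_k+\beta_kY_k).
\end{equation}

We claim that there is $\tilde p\in\mathcal P$ with
\begin{equation}\label{ptilde}
[\tilde p]\le CX,\qquad \abs{\bM_k:D^2\tilde p(0)}\le C\beta_kX,\qquad
\sup_{U_{\kappa r}}\abs{w-\tilde p}\le(C\kappa^3+C_\kappa\beta_k)r^2X .
\end{equation}
Suppose first that $\beta_k$ is below a threshold depending on $\kappa$. By \eqref{tildeA}, we can apply Lemma~\ref{lem-approx}, with $8\kappa$ in place of $\kappa$, to $w$ rescaled from $U_{r/8}$. Scaling back, we get a polynomial $p$ with $\bM_k:D^2p=0$, $\abs{D^ip(0)}\le Cr^{2-i}X$ for $i\le2$, and $\abs{w-p}\le C\kappa^3r^2X$ in $U_{\kappa r}$. In the interior case, we take $\tilde p=p$. In the boundary case, $p=x^n\ell$ with $\abs\ell\le CrX$ in $B_r$, and we take $\tilde p=(x^n-\gamma)\ell$. Then $\abs{p-\tilde p}\le Cr^3X$ in $B_r$ and $\abs{D^2(p-\tilde p)(0)}\le CrX$, so \eqref{ptilde} holds because $r\le\beta_k$. If $\beta_k$ is above the threshold, then \eqref{ptilde} holds with $\tilde p=0$.

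Set $P_{k+1}=P_k+\tilde p+cP_*$, where $c$ is determined by \eqref{constraint} for $k+1$. By \eqref{tildeA} and \eqref{ptilde}, $\abs c\le C_\kappa\beta_k(X+Y_k)$. Since $u-P_{k+1}=v+(w-\tilde p)-cP_*$, the estimates \eqref{vk}--\eqref{ptilde} yield
\[
E_{k+1}\le C\kappa E_k+C_\kappa\beta_k(E_k+Y_k),\qquad
Y_{k+1}\le Y_k+C_2E_k+C_\kappa\beta_k(E_k+Y_k),
\]
with $C_2\ge1$. We now fix $\kappa$ so that $C\kappa\le\frac12$. Then $Z_k=Y_k+2C_2E_k$ satisfies
\[
Z_{k+1}\le(1+C\beta_k)Z_k .
\]
By \eqref{sums}, $\sum_k\beta_k\le C(1+K(0,1)+\Theta)$. This proves \eqref{C2}, with $P=P_k$ for $r_{k+1}<t\le r_k$.

In the interior case, let $P^u$ be the second order Taylor polynomial of $u$ at $0$. As $\mathcal P$ is finite dimensional, scaling gives
\[
\abs{D^2P^u-D^2P_k}\le Cr_k^{-2}\norm{P^u-P_k}_{r_k}\le CE_k+o(1)\quad\text{as }k\to\infty,
\]
and \eqref{hess} follows.
\end{proof}

\subsection{Uniqueness of Green's function}
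From now on, $\bA$ is measurable and $\Omega$ satisfies a uniform exterior ball condition. Constants may depend on $\Omega$, and in the proof of part (b) also on $K_0$.

\begin{lemma}\label{lem-unique}
Let $f\in L^\infty(\Omega)$, and let $u\in W^{2,n}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ solve \eqref{dirichlet}. Then $u=\int_\Omega G(\cdot,z)f(z)\,dz$ for every Green's function $G$ of $L$.
\end{lemma}

\begin{proof}
Let $\bA_k$ and $G_k$ define $G$, and put $u_k=\int_\Omega G_k(\cdot,z)f(z)\,dz$. The usual barrier at an exterior ball gives $\abs{u_k(x)}\le Cd_x\norm f_{L^\infty}$. For $\Omega'\Subset\Omega$, the ABP estimate gives
\[
\sup_{\Omega'}\abs{u-u_k}\le\sup_{\partial\Omega'}\abs{u-u_k}+C\norm{(\bA_k-\bA):D^2u}_{L^n(\Omega')} .
\]
We let $k\to\infty$ and then $\Omega'\uparrow\Omega$.
\end{proof}

Assume that $K_0<\infty$, and let $\bA_k$ be the standard mollifications of $\bA$. Since $\alpha$ and $\sigma$ are seminorms in $\bA$, Jensen's inequality shows that each $\bA_k$ satisfies $\sup_zK(z)\le K_0$. Let $f\in C_c^\infty(\Omega)$, and let $u_k$ be as in the preceding proof. By \eqref{hess}, applied at each point, the sequence $u_k$ is bounded in $W^{2,\infty}_{\rm loc}(\Omega)$. Also $\abs{u_k(x)}\le Cd_x\norm f_{L^\infty}$. Hence a subsequence converges to a solution $u\in W^{2,\infty}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ of \eqref{dirichlet}. Lemma~\ref{lem-unique} now gives the uniqueness of $u$ and of $G$, and the representation formula.

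\subsection{Proof of the pointwise estimates}
Let $\epsilon\le r/4$ and $v=G_\epsilon(\cdot,y)$, and suppose first that $\bA$ is smooth. Then $Lv=0$ in $\Omega\cap B(x,r/2)$ and $v=0$ on $\partial\Omega$. By \eqref{upper} and \eqref{Ibound},
\begin{equation}\label{supv}
\sup_{\Omega\cap B(x,r/2)}v\le N_\epsilon:=Cr^{2-n}\exp\set{I(y;\epsilon,r)+CS(y;\epsilon,R)} .
\end{equation}
Let $\rho=\min(d_x,r/8)$. Then
\begin{equation}\label{barrier}
\sup_{B(x,\rho)}v\le C(\rho/r)N_\epsilon .
\end{equation}
This is clear if $d_x\ge r/8$. Otherwise it follows from the barrier at an exterior ball, of radius comparable to $r$, that touches $\partial\Omega$ at a point nearest to $x$. By Lemma~\ref{lem-lip} in $B(x,\rho)$,
\[
\abs{v(x')-v(x)}\le Ce^{CS(x;\abs{x'-x},R)}\,r^{-1}N_\epsilon\,\abs{x'-x},\qquad 0<\abs{x'-x}<\rho .
\]
This inequality involves only truncated integrals, so it extends to measurable $\bA$ and any Green's function. Taking upper limits as $\epsilon\to0$ and then as $x'\to x$, we obtain part (a).

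Now let $K_0<\infty$. The estimates \eqref{est01} follow from Corollary~\ref{cor}(b), part (a), and \eqref{IK}. For the second derivatives, we first replace $\bA$ with a mollification. By \eqref{IK}, $N_\epsilon\le Cr^{2-n}$, and so \eqref{barrier} and \eqref{hess} give
\begin{equation}\label{hessint}
\abs{D^2v(x)}\le C\rho^{-1}r^{1-n}.
\end{equation}

Suppose that $\partial\Omega$ is $C^{2,\mathrm{Dini}}$. We claim that $\abs{D^2v(x)}\le Cr^{-n}$. There is $r_0>0$ such that, for $x_0\in\partial\Omega$ and $s\le r_0$, a rigid motion and a dilation take $\Omega\cap B(x_0,s)$ to a set $U_1$ as in the boundary case, with $\Theta\le C$. Let $s=\min(r/4,r_0)$, which is comparable to $r$. If $d_x\ge s/4$, the claim follows from \eqref{hessint}. Otherwise, let $x_0$ be a boundary point nearest to $x$, so that $B(x_0,s)\subset B(x,r/2)$. Let $u$ denote $v/N_\epsilon$ in the new coordinates, let $\bar x$ be the image of $x$, and put $d=d_x/s$. By \eqref{supv}, we can apply \eqref{C2} with $t=2d$. If $\ell$ is the first order Taylor polynomial of the resulting $P$ at $0$, then $\norm{u-\ell}_{2d}\le Cd^2$. Since $L(u-\ell)=0$ in $B(\bar x,d)\subset U_{2d}$, the local maximum principle gives $\abs{u-\ell}\le Cd^2$ in $B(\bar x,d/2)$. Then \eqref{hess} in this ball gives $\abs{D^2u(\bar x)}\le C$, which proves the claim.

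These bounds are uniform in the mollification and in $\epsilon$. We remove the mollification, using the uniqueness of $G$, and then let $\epsilon\to0$, using Corollary~\ref{cor}(b). From \eqref{hessint} we get $G(\cdot,y)\in C^{1,1}_{\rm loc}(\Omega\setminus\set y)$, and from the claim we get \eqref{est2}. \qed

\section{Appendix}
\subsection{Examples}
In each example, $\bA=\bI+c\,a(x)\,e_1\otimes e_1$, where $a$ is bounded and $c>0$ is small.

(i) Let $0\le\psi\in C_c^\infty(B_1)$ be nonzero, let $x_k=2^{-k}e_1$, and put $a=\sum_{k\ge2}\psi(4^k(\cdot-x_k))$. The terms have disjoint supports, and $a\notin\mathrm{VMO}$. The $k$th term contributes at most $C\min\set{1,(4^k\abs{y-x_k})^{-n}}$ to $\int_0^\infty\omega(y,t)\,dt/t$. Since $\abs{y-x_k}\ge2^{-k-2}$ for all but at most one $k$, we get $K_0<\infty$ from \eqref{compare}.

(ii) Let $a=\sum_{k\ge1}2^{-2k/3}\cos(\xi_k\cdot x)$, where $\abs{\xi_k}=2^{2^k}$. For small $t$,
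\[
\alpha(y,t)\le C\sum_k2^{-2k/3}\min\set{t\abs{\xi_k},(t\abs{\xi_k})^{-1}},\qquad
\sigma(y,t)\le C\sum_k2^{-2k/3}\min\set{t\abs{\xi_k},1}.
\]
The last sum is $O(\abs{\log t}^{-2/3})$, and so $K_0<\infty$. On the other hand, testing against $\eta((x-y)/t)\cos(\xi_k\cdot x)$ gives $\omega(y,t)\ge C^{-1}2^{-2k/3}-C(t\abs{\xi_k})^{-1}$. Integrating over $\abs{\xi_k}^{-1/2}\le t\le1$ and letting $k\to\infty$, we find that $\int_0^1\omega(y,t)\,dt/t=\infty$ for every $y$.

(iii) Let $a=\sin\log\log(e+1/\abs x)$ and $0\in\Omega$. Then $\sigma(0,t)=O(\abs{\log t}^{-1})$, and $I(0;s,r)=0$ because $\bA$ is constant on spheres centered at $0$. By Corollary~\ref{cor}(a), $G(x,0)$ is comparable to $\abs x^{2-n}$ near the origin, although $\bar\bA_{0,t}$ has no limit as $t\to0$.

\subsection{Proof of Theorem~\ref{thm3}}
We use coefficients of the type introduced by Gilbarg and Serrin \cite{GS}. Let $\tau(r)=\max\set{1,\log(1/r)}$, $\hat x=x/\abs x$, and
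\[
g=\tfrac14\tau^{-1/2}\sin(\pi\tau^2),\qquad \bA(x)=\bI-g(\abs x)\,(2\bI-\hat x\otimes\hat x).
\]
The eigenvalues $1-g$ and $1-2g$ lie in $[\frac12,\frac32]$. We have $\abs{\bA-\bI}\le C\tau(\abs x)^{-1/2}$ and $\abs{D\bA}\le C\tau(\abs x)^{1/2}/\abs x$. For increments of length $t$, we use the first bound when $\abs x\le\sqrt t$ and the second otherwise, and obtain the stated modulus of continuity. In the variable $\tau$, integration by parts shows that
\begin{equation}\label{g}
\Big|\int_0^rg(t)\,dt\Big|\le Cr\tau(r)^{-3/2},\qquad \sup_{0<s<r}\Big|\int_s^rg(t)\,\frac{dt}t\Big|\le C,\qquad \int_0^1g(t)^2\,\frac{dt}t=\infty .
\end{equation}

If we integrate by parts in the radial variable in $\int(\bA-\bI)\phi$ and use the first bound in \eqref{g}, we get
\[
\alpha(y,t)\le C(1+\abs y/t)\,\tau(\abs y+t)^{-3/2}.
\]
For $t\le\abs y/(2\tau(\abs y))$, we use instead $\alpha(y,t)\le Ct\,\tau(\abs y)^{1/2}/\abs y$. Together these give
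\[
\int_0^2\alpha(y,t)\,\frac{dt}t\le C+C\int_0^2\tau(2t)^{-3/2}\,\frac{dt}t\le C .
\]
By symmetry and \eqref{g}, $\bar\bA_{0,t}=a(t)\bI$ with $a\ge\frac12$ and $a=1+O(\tau^{-3/2})$. Therefore
\[
I(0;s,r)=(n-1)\int_s^r\frac{g(t)}{a(t)}\,\frac{dt}t,
\]
which is bounded by \eqref{g}, since $g/a=g+O(\tau^{-2})$.

Finally, for radial $v$ we have
\[
Lv=\frac{1-g}{r^{n-1}\Phi}\,\big(r^{n-1}\Phi\,v'\big)',\qquad
\Phi(r)=\exp\Big\{(n-1)\int_r^1\frac{g(t)}{1-g(t)}\,\frac{dt}t\Big\}.
\]
Since $r\Phi'/\Phi\to0$ as $r\to0$, integrating from $r=0$ produces a radial solution $v\in W^{2,\infty}(B_1)$ of \eqref{dirichlet} with $f=\chi_{B_\epsilon}/\abs{B_\epsilon}$. By Lemma~\ref{lem-unique}, for $\epsilon\le\abs x<1$,
\[
G_\epsilon(x,0)=v(x)=\frac1{\abs{\bS^{n-1}}}\Big(\fint_{B_\epsilon}\frac{\Phi}{1-g}\Big)\int_{\abs x}^1\frac{dt}{t^{n-1}\Phi(t)} .
\]
As $g/(1-g)=g+g^2/(1-g)$, it follows from \eqref{g} that $\Phi(r)\to\infty$ as $r\to0$. Hence $G_\epsilon(x,0)\to\infty$. \qed

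\end{document}
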